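\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cl}{\operatorname{Cl}}

\title{The genus of the centre of a Sarkisov link from a Fano threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a curve which is the centre of a Sarkisov link from a terminal Fano threefold has geometric genus at most $20$. No assumption is made on the singularities of the curve, on the surfaces containing it, or on the anti-flips in the link. For smooth Fano threefolds the bound is $19$, and it is attained by a curve of degree $13$ in $\PP^3$.
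\end{abstract}

\maketitle

\section{Introduction}

Every birational map between Mori fibre spaces factors into Sarkisov links \cite{Corti,HM}. A link from a Fano threefold begins by extracting a divisor over a point or a curve, and one would like to know which curves occur.

The known classifications concern smooth curves on smooth threefolds, under a further hypothesis. In \cite{BL,CM} the blowup is weak Fano. Zikas \cite{Zikas} allows anti-flips, for space curves on a smooth cubic surface. Curves on anticanonical K3 surfaces are studied in \cite{AGP}. In general, however, the threefold and the curve are both singular, anti-flips occur, and no good surface through the curve is available.

In this generality, boundedness of weak Fano varieties implies that the genus of the centre is bounded; see \cite[Section 5]{BLZ} and \cite[Lemma 4.1]{BCDP}. Bounds of this kind are a key step in the proof in \cite{BLZ} that higher Cremona groups are not simple, but those arguments do not give a value. We determine the optimal constant up to one unit, and exactly for smooth threefolds.

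\begin{theorem}\label{main}
Let $Y$ be a $\QQ$-factorial terminal Fano threefold of Picard rank $1$. Let $C\subset Y$ be a curve of geometric genus $g$, with arbitrary singularities, which is the centre of a Sarkisov link.
\begin{enumerate}
\item We have $g\le 20$.
\item If $Y$ is smooth, then $g\le 19$.
\item The value $g=19$ is attained by a curve of degree $13$ in $\PP^3$ with one triple point.
\end{enumerate}
\end{theorem}

We do not know whether $g=20$ occurs on a singular threefold.

The main difficulty is to control the singularities created by the extraction and the anti-flips. We deform all these operations at once, near the curves that they modify, until an anticanonical surface with singularities of type $A$ appears. Counting the crepant divisors of the resulting pair from both ends gives an identity which replaces a classification of the anti-flips. The deformation is modelled on Mori's $L$-deformations \cite{Mori}, and the count is in the spirit of Shokurov's difficulty. Single flips and extractions having such a surface are studied in \cite{HTU,Ducat}.

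Section \ref{prelim} collects numerical facts and shows that $g\ge21$ forces $(-K_Y)^3>40$. In Section \ref{large} we list the Fano threefolds of such degree; this rests on \cite{LL,Pro,PR}, together with an argument for Fano index $1$. Section \ref{chains} contains the local theory. The bounds are proved in Section \ref{bounds}, and the example is constructed in Section \ref{example}.

\section{Notation \& Conventions}

We work over $\CC$. A \textbf{Fano threefold} is $\QQ$-factorial, terminal and of Picard rank $1$. A divisor, its pullbacks and their transforms under flips are denoted by the same letter. The discrepancy of a divisor $F$ over $V$ is $a(F,V)$.

A terminal threefold $V$ has a basket of points $\frac1r(1,-1,b)$, where $0<b\le r/2$ is coprime to $r$. Summing over the basket, we put
\[
\sigma(V)=\sum\frac{b(r-b)}{r},\qquad \tau(V)=\sum\Big(r-\frac1r\Big).
\]
Thus $\sigma\le\frac14\sum r$ and $\sigma\le\tau/3$. If $V$ is projective and $\chi(\OO_V)=1$, Reid's Riemann--Roch formula \cite{Reid} gives
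\begin{equation}\label{RR}
\chi(-K_V)=\tfrac12\big((-K_V)^3-\sigma(V)\big)+3,\qquad -K_V\cdot c_2=24-\tau(V).
\end{equation}
In lists of baskets, $r$ stands for a point with $b=1$, and $r_b$ for a point with $b>1$.

\section{Preliminaries}\label{prelim}

\subsection{Setup}

Let $C\subset Y$ be the centre of a link. The link starts with a divisorial contraction $\pi\colon X\to Y$, whose exceptional divisor $E$ maps onto $C$. Over the generic point of $C$, the map $\pi$ is the blowup. By \cite[Remark 3.10]{BLZ} there is a sequence of $n\ge0$ flips of $\QQ$-factorial terminal threefolds
\[
X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_n=X,
\]
where $-K_{X_0}$ is nef and big and its multiples contract no divisor. In particular $-K_X$ lies in the interior of the movable cone. By \cite{Kaw}, the curve $C$ contains no cyclic quotient singularity of $Y$.

Write $-K_Y\equiv qL$, where $L$ generates $\Cl(Y)$ modulo torsion, and put $d=L\cdot C$. Let $A$ denote the anticanonical class of each $X_i$. On $X$ we have
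\[
A\equiv qL-E,\qquad AL^2=qL^3,\qquad \nu:=A^2L=q^2L^3-d.
\]
The $i$-th flip is trivial for $A+t_iL$, where $0<t_1<\dots<t_n=:t$. (If $n=0$, put $t=1$.) It lowers $A^3$ by some $\gamma_i>0$. Since $A+t_iL$ descends to the base of the flip, it raises $A^2L$ by $\gamma_i/t_i$ and lowers $AL^2$ by $\gamma_i/t_i^2$. Set
\[
\gamma=\sum\gamma_i,\qquad \alpha=\sum\gamma_i/t_i,\qquad \beta=\sum\gamma_i/t_i^2,
\]
so that $\gamma\le t\alpha$ and $\alpha\le t\beta$. On $X_0$ we obtain
\[
v:=A^3=(-K_X)^3+\gamma,\qquad u:=A^2L=\nu-\alpha,\qquad w:=AL^2=qL^3+\beta .
\]
These numbers are positive, and
\begin{equation}\label{Hodge}
u^2>vw.
\end{equation}
This is the Hodge index theorem on a general member of $|mA|$, for $m$ large and divisible. Equality would make $vL-uA$ torsion on this regular surface. That is impossible by \cite{RS}, applied to the anticanonical model of $X_0$.

Finally, put $N=h^0(X,A)$, $\sigma=\sigma(X_0)$ and $\delta=p_a(C)-g$. Let $h_i$ be the length of $R^1f_{i*}\OO_{X_i}(A)$, where $f_i$ contracts the flipped curves. Put
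\[
h=\sum h_i,\qquad \Delta=\delta+h.
\]

\subsection{Numerical restrictions}

\begin{lemma}\label{basic}
We have $2g-2<d^2/(qL^3)$ and $d<q^2L^3$. In particular $2g-2<(-K_Y)^3$.
\end{lemma}

\begin{proof}
Let $\widetilde E$ be the minimal resolution of the normalisation of $E$. It is ruled over a curve of genus $g$. The class $A$ has degree $1$ on a fibre and is non-negative on its components. Contract $\widetilde E$ to a $\PP^1$-bundle, and let $m_j\in[0,1]$ be the degrees of the successive images of $A$ on the contracted curves. Then
\[
(K_{\widetilde E}+A)\cdot A=2g-2+\sum(m_j-m_j^2)\ge 2g-2.
\]
By adjunction, $qL-2A-K_{\widetilde E}$ is numerically an effective combination of fibre components. Hence $qd-A^2E\ge2g-2$. Since $(-K_X)^3=q\nu-A^2E$, we get from \eqref{Hodge}
\[
2g-2\le v-q\nu+qd<\frac{\nu^2}{qL^3}-q\nu+qd=\frac{d^2}{qL^3}.
\]
The second inequality of the statement holds because $\nu\ge u>0$.
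\end{proof}

\begin{lemma}\label{formulas}
\begin{enumerate}
\item We have $\sigma=v+6-2N$ and $\sigma=\sigma(X)+\gamma-2h$.
\item If $K_Y$ is Cartier along $C$, then $\Delta=N+qd+1-g-h^0(-K_Y)$.
\item A curve $\Gamma\subset X$ created by the last flip has $t\,L\cdot\Gamma=K_X\cdot\Gamma\le h+1$. If $\Gamma$ contains a point $\frac12(1,1,1)$, then $K_X\cdot\Gamma\le h+\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Kawamata--Viehweg vanishing gives $N=\chi(X_0,A)$ and $\chi(X_{i-1},A)-\chi(X_i,A)=h_i$. Together with \eqref{RR} this is (1). In case (2) it also gives $R\pi_*\OO(A)=\mathcal I_C(-K_Y)$, and the formula follows.

For (3), the quotient of $\OO(A)\otimes\OO_\Gamma$ by its torsion is a line bundle on $\Gamma\cong\PP^1$ with $h^1\le h_n$. Its degree is at most $A\cdot\Gamma$, and at most $A\cdot\Gamma-\frac12$ in the second case.
\end{proof}

\begin{lemma}\label{moving}
Suppose that $\Cl(Y)=\ZZ L$, $q\ge2$ and $d\ge q(q-1)L^3$.
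\begin{enumerate}
\item No member of $|sL|$ with $s<q$ contains $C$.
\item If $N\ge3$ and $v<2$, then $Y$ contains a non-rational curve $\Phi$ with $L\cdot\Phi\le\nu$. The inequality is strict if $n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma\ne E$ be a prime divisor of class $sL-mE$. Since $A-\epsilon L$ is movable for small $\epsilon>0$, we have $0<AL\Sigma=qsL^3-md$. This proves (1), and shows that every member of $|A|$ is prime.

Intersect two members of $|A|$ through a very general point, and let $\Phi$ be a component through that point. Then $L\cdot\Phi\le\nu$. If $n>0$ the inequality is strict, because the last flipped curves lie in both members. On $X_0$ we have $A\cdot\Phi\le v<2$, whereas a rational curve through a very general point of a terminal threefold has anticanonical degree at least $2$.
\end{proof}

By Lemma \ref{formulas}(1), $N\le1$ implies $\sigma>4$, and $N\ge3$ implies $v\ge\frac12$. For the remaining value we use the following. From now on $R$ is the sum of the indices in the basket of $X_0$.

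\begin{lemma}\label{baskets}
If $N=2$, one of the following holds.
\begin{enumerate}
\item $v\ge\frac16$ and $R\ge9$.
\item $v\ge\frac1{12}$ and $R\ge10$.
\item The basket is $(2,3,r)$ with $7\le r\le11$, or $(2,4,5)$, or $(5_2,r)$ with $6\le r\le8$, or $(2,9_2)$. Here $R\ge11$. Moreover $v\ge\frac1{30}$, except that $v=\frac1{42}$ for $(2,3,7)$.
\end{enumerate}
If $v<\frac1{10}$ and all indices but one equal $2$, then the basket is $(2,9_2)$ and $v=\frac1{18}$.
\end{lemma}

\begin{proof}
We have $2+v=\sigma\le R/4$, so $R\ge9$ and $\sum b\ge3$. A point contributes $b/2$ to $\sigma$ if $r=2$, and at least $b/2+1/6$ otherwise. So $\sum b\ge4$ gives $v\ge\frac16$. If $\sum b=3$, then $v=1-\sum b^2/r\le1-9/R$, so $R\ge10$. The remaining claims are read off from this formula for $v$.
\end{proof}

\section{Fano threefolds of large degree}\label{large}

The next proof combines Alexeev's use of the minimal model program \cite{Ale} with a classical count of multiplicities along rational curves.

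\begin{proposition}\label{indexone}
If $Y$ is a Fano threefold with $\Cl(Y)=\ZZ K_Y$, then $h^0(-K_Y)\le21$.
\end{proposition}

\begin{proof}
Suppose that $h^0(-K_Y)\ge22$, and let $\MM=|-K_Y|$. All its members are prime, so:
\begin{itemize}
\item[$(*)$] If a prime divisor $\Sigma$ on a birational model passes through a general point, at most one member of $\MM$ contains it. Hence the restriction of $H^0(-K_Y)$ to $\Sigma$ has rank at least $21$.
\end{itemize}
On any model, $M$ denotes the strict transform of a general member of $\MM$.

\emph{Step 1: no resolution of $Y$ has a fibration in rational curves $F$ with $M\cdot F\le1$.} Suppose there is one. As $Y$ has Picard rank $1$, a general fibre $F$ meets some exceptional divisor. Terminality then gives $-K_Y\cdot F>2$.

Vanishing to order $4$ along $F$ imposes at most $2(1+2+3+4)=20$ conditions, so some $D\in\MM$ does so. Its log canonical threshold $c$ at the generic point of $F$ is at most $\frac12$. Since $D$ is reduced, $F$ is a component of the non-klt locus of $(Y,cD)$.

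Choose three general points of $F$ and a rational number $c'$ with $3/(-K_Y\cdot F)<c'<\frac32$. Take a general $D'\sim_\QQ-c'K_Y$ whose restriction to $F$ has order greater than $1$ at each of them. The three points are then isolated in the non-klt locus of $(c-\epsilon)D+D'$; see \cite[Section 6]{Kol97}. Since $c+c'<2$, Nadel vanishing shows that they impose independent conditions on $\MM$. This contradicts $M\cdot F\le1$.

\emph{Step 2: a Gorenstein model.} By \cite{Ale} there is a $\QQ$-factorial modification $W\to Y$ such that $(W,\MM)$ is terminal and $K_W+M\sim-D$ with $D\ge0$. For any terminal pair of this kind, $M$ is smooth, Cartier and nef \cite[1.22]{Ale}. We claim that $D=0$.

Otherwise the $(K+\MM)$-minimal model program ends with a Mori fibre space $W'\to T$, on which $P=-K_{W'}-M$ is relatively ample. Step 1 excludes $\dim T=2$. If $\dim T=1$, a general fibre $\Sigma$ is a del Pezzo surface with $h^0(\Sigma,M)\le10$, against $(*)$.

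If $T$ is a point, then $M$ is a del Pezzo surface, and $H^1(W',P-M)=0$ because $W'$ has Picard rank $1$. So an elliptic curve in $|-K_M|$ is cut out by some $\Sigma\in|P|$, which is prime as $M$ is ample. Since $(-K_{W'})^3<72$ by \cite{LL},
\[
h^0(\Sigma,M)\le1+M^2P\le1+\tfrac4{27}(M+P)^3<12,
\]
again against $(*)$.

Thus $W$ is Gorenstein and terminal, and $-K_W\sim M$ is nef. It is also big. If not, $M|_M$ is a multiple of an elliptic pencil on the K3 surface $M$. The image of $\MM$ is then a surface scroll, and the preimage of a ruling violates $(*)$.

\emph{Step 3: rational curves.} Choose a dominating component of the space of rational curves on $W$, of minimal degree for some ample divisor. Let $F$ be a general member, and let $p$ be its anticanonical degree on a resolution. Since $W$ is a local complete intersection, \cite[II.1.3]{Kol96} gives $p\ge-K_W\cdot F$. By terminality, $F$ lies in the smooth locus and $p=M\cdot F$. The curves through a general point $x$ form an unsplit family. By bend and break they sweep out a variety of dimension $p-1$, so $2\le p\le4$.

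If $p=4$, then $W$ has Picard rank $1$ by \cite[II.4.21]{Kol96}. So $Y=W$ is Gorenstein. Smoothing it \cite{Nam,JR} gives $(-K_Y)^3\le22$, which is absurd.

If $p=3$, the members of $\MM$ of multiplicity at least $4$ at $x$ contain the surface swept out from $x$. Having this multiplicity imposes at most $20$ conditions, against $(*)$.

So $p=2$ and $F$ has trivial normal bundle. Vanishing to order $3$ along $F$ imposes at most $3(1+2+3)=18$ conditions, and forces a member to contain every curve of the family which meets $F$. By $(*)$, only one curve passes through a general point. The curves $F$ are therefore the fibres of an almost holomorphic map to a surface.

As $W$ is weak Fano, it is a Mori dream space. So this map becomes a morphism $W'\to T$ after flops. Now $M\subset W'$ is a K3 surface with Du Val singularities, of degree $2$ over the rational surface $T$. If $B$ is the branch divisor, then $K_T+\frac12B\sim_\QQ0$. Write its pullback to the minimal resolution $\widetilde T$ as $K_{\widetilde T}+\widetilde B$, so that $\widetilde B\ge0$.

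A curve on $\widetilde T$ which ramifies in $\CC(M)$ has coefficient $(1-e)/2$ in $\widetilde B$, where $e\ge0$ is the order of the $2$-form of $M$ above it. This form is anti-invariant, so $e$ is even, and hence $e=0$. Choose a smooth rational curve $\ell$ in a covering family on $\widetilde T$ with $-K_{\widetilde T}\cdot\ell\le3$. Then $\ell$ carries at most $6$ branch points. On the rational surface $\Sigma$ lying over $\ell$, the moving part of $\MM$ therefore consists of curves of genus $1$ or $2$. Their self-intersection is at most $13$ by \cite{Hart}. So the restriction to $\Sigma$ has rank at most $15$, against $(*)$.
\end{proof}

\begin{proposition}\label{list}
A Fano threefold with $(-K_Y)^3>40$ has $\Cl(Y)=\ZZ L$ and appears in the following table.
\[
\begin{array}{l|c|c|c|c}
Y&q&L^3&\text{basket}&h^0(-K_Y)\\\hline
\PP^3&4&1&\emptyset&35\\
\text{smooth quadric}&3&2&\emptyset&30\\
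\PP(1,1,1,2)&5&1/2&(2)&34\\
\PP(1,1,2,3)&7&1/6&(2,3)&31\\
\PP(1,2,3,5)&11&1/30&(2,3,5_2)&24\\
Y_6\subset\PP(1,1,2,3,5)&6&1/5&(5_2)&24\\
Y_4\subset\PP(1,1,1,2,3)&4&2/3&(3)&24\\
Y_4\subset\PP(1,1,2,2,3)&5&1/3&(2,2,3)&23\\
Y_3\subset\PP(1,1,1,1,2)&3&3/2&(2)&23
\end{array}
\]
\end{proposition}

\begin{proof}
Liu and Liu \cite{LL} prove that $(-K_Y)^3<3(24-\tau(Y))$. Hence $\tau(Y)<32/3$, and \eqref{RR} gives $h^0(-K_Y)\ge22$. A torsion class would give a cover, \'etale in codimension $2$, with $-K\cdot c_2\ge2(24-\tau(Y))>24$. This contradicts \eqref{RR}, so $\Cl(Y)=\ZZ L$.

Proposition \ref{indexone} excludes $q=1$. If $q=2$, then by \cite{PR} either $h^0(-K_Y)\le18$ or $Y$ is a del Pezzo threefold with $L^3\le5$. So $q\ge3$.

Prokhorov \cite[Section 1]{Pro} classifies the Fano threefolds with $q\ge3$ and sufficiently many anticanonical sections. His hypotheses hold when $h^0(-K_Y)\ge22$ and $q\ge5$, when $h^0(-K_Y)\ge24$ and $q=4$, and when $h^0(-K_Y)\ge23$ and $q=3$. The varieties of degree greater than $40$ in his list are those of the table.

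It remains to exclude $h^0(-K_Y)=22$ for $q=3$, and $h^0(-K_Y)\in\{22,23\}$ for $q=4$. All indices are coprime to $q$ and at most $10$. The equation $\chi(-L)=0$ determines $L^3$ from the basket \cite{Reid}. Substituting in \eqref{RR}, we find that $h^0(-K_Y)$ is $30$ for $q=3$, and $35$ for $q=4$, plus the following contribution from each point:
\[
\begin{array}{c|ccccccccccc}
q=3&2&4&5&5_2&7&7_2&7_3&8&8_3&10&10_3\\\hline
&-7&3&-22&-6&15&-20&3&-46&-6&36&3
\end{array}
\]
\[
\begin{array}{c|ccccccccc}
q=4&3&5&5_2&7&7_2&7_3&9&9_2&9_4\\\hline
&-11&6&-7&-37&-19&-10&28&-15&6
\end{array}
\]
With $\tau(Y)<32/3$, the only solution is $q=3$ with basket $(2,2,4,4)$. It has $(-K_Y)^3=81/2=3(24-\tau(Y))$, which contradicts \cite{LL}.
\end{proof}

\section{Chains}\label{chains}

In this section all non-Gorenstein points of $Y$ are assumed to be cyclic quotient singularities.

\subsection{The chain of a basket point}

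\begin{definition}
A \textbf{chain} of type $(r,b)$ consists of rational numbers $\lambda_0,\dots,\lambda_r\ge0$ with $\lambda_0=\lambda_r=0$, and a subset $I\subset\{1,\dots,r-1\}$. The set $I$ cuts $[0,r]$ into intervals called \textbf{gaps}, each labelled \textbf{ordinary} or \textbf{special}. We require that $\lambda_j+jb/r\in\ZZ$ unless $j$ is interior to a special gap.

Put $y_i=\lambda_i-\lambda_{i-1}+b/r$. For an ordinary gap $G$, put $\Delta_G=\sum y_i(y_i-1)/2$, summed over the unit intervals $[i-1,i]\subset G$. This is a non-negative integer.
\end{definition}

\begin{proposition}\label{local}
To each point $\frac1r(1,-1,b)$ of the basket of $X_0$ one can attach a chain of type $(r,b)$, so that the following hold.
\begin{enumerate}
\item The special gaps of all the chains correspond bijectively to the non-Gorenstein points of $Y$. The length of such a gap is the index of the point, and $\lambda$ is affine on it. If it has length $2$ and midpoint $j$, then $\lambda_j+jb/r\in\frac12+\ZZ$.
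\item We have $\alpha=\sum\lambda_j\ell_j$, summed over all chains and all $j\in I$. Here $\ell_j$ is the $L$-degree of a non-zero effective $1$-cycle on $Y$, and $q\ell_j\in\ZZ$ unless $j$ is an end of a special gap.
\item We have $\sum\Delta_G\le\Delta$, summed over all ordinary gaps. If $\Delta=0$ and a chain contains the gap of a point $\frac1m(1,-1,b')$, then $b(r-b)/r\ge b'(m-b')/m$.
\end{enumerate}
If $Y$ has no Gorenstein singular point, then moreover:
\begin{enumerate}\setcounter{enumi}{3}
\item A chain with $e$ special gaps, and with ordinary gaps of lengths $k_G$, satisfies
\[
2\sum_j\lambda_j=\sum_Gk_G^2+e-1.
\]
\item If $b=1$ and $j$ is the midpoint of a special gap of length $2$, then $\lambda_j<\frac12$.
\end{enumerate}
The same holds for $X$ in place of $X_0$, with $\alpha=0$ and with $\delta$ in place of $\Delta$.
\end{proposition}

\begin{proof}
Let $\Theta_Y\subset Y$ be the union of the singular points of $Y$, those of $C$, and the total transforms of all flipped curves. Let $\Theta_i\subset X_i$ be the corresponding sets. They are unions of points and rational curves. We work with analytic germs along these sets. We never use that $-K_{X_0}$ is nef, so the last assertion is just the case without flips.

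\emph{Step 1: deformations.} A one-parameter deformation of the germ $(X_0,\Theta_0)$ induces deformations of all the $(X_i,\Theta_i)$ and of $(Y,\Theta_Y)$. Indeed, the contractions extend because $R^1f_*\OO=0$, and flips commute with base change \cite[11.4, 11.7]{KM}. On a nearby fibre we define new sets $\Theta_i$ by the same rule; they specialise into the old ones.

Baskets are preserved, and so are the quotient singularities of $Y$. The number $\alpha$ is a sum of local intersection numbers, so it is constant. The numbers $h$ and $\delta$ can only drop. For $\delta$ we use that $C$ deforms flatly, since $\mathcal I_C=\pi_*\OO(-E)$ and $R^1\pi_*\OO(-E)=0$. We may therefore pass to a nearby fibre, reading $L$ as $-K_Y/q$.

A deformation of a singular point of $X_0$ extends to the germ. To see this, cut $\Theta_0$ along small circles around the point, where the family is trivial, and glue with the trivial family \cite[1b.8]{Mori}. So we may assume that the singularities of $X_0$ are exactly the points of its basket.

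At $p=\frac1r(1,-1,b)$, with coordinates $x,y,z$, the Newton polyhedron of the local sections of $-K$ has vertices $z$, $x^b$ and $y^{r-b}$. Blow it up, with weights $\frac1r(r-b,b,b(r-b))$. The result is Gorenstein and toric, so it has a crepant resolution. We obtain a resolution $Z\to X_0$ on which these local sections generate $-K_Z$ near the exceptional locus.

\emph{Step 2: after a further deformation, $K_Z\cdot\Gamma\le0$ for the strict transform $\Gamma$ of each curve in $\Theta_0$.} On each curve of $\Theta_0$ choose a small circle around a general point, and a neighbourhood of this circle which is the product of an annulus and a bidisc. Cut along these sets and reglue by $\mathrm{id}+\xi$. Here $\xi$ runs over a small ball in a separable Banach space of bounded holomorphic maps which contains the Laurent polynomials. This gives threefolds $Z_\xi$.

Let $f\colon\PP^1\to Z_\xi$ be birational onto a curve whose part in one gluing region is finite over the annulus and non-empty. The variations of $\xi$ surject onto $H^1(f^*T_{Z_\xi})$. Otherwise some non-zero $\omega\in H^0(f^*\Omega_{Z_\xi}\otimes\omega_{\PP^1})$ would have zero integral, over the preimage of the circle, against every Laurent polynomial vector field. Then all traces to the annulus of these pairings vanish. Since the coordinates separate the sheets, $\omega=0$.

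So the pairs $(\xi,f)$ form a Banach manifold, Fredholm over the ball. By the Sard--Smale theorem, for $\xi$ in a residual set every such $f$ has $H^1(f^*T_{Z_\xi})=0$. Its deformation space then has dimension $3-K\cdot f(\PP^1)$ and contains the reparametrisations, so $K\cdot f(\PP^1)\le0$.

Choose $\xi$ such that $\xi/m$ lies in the residual set for all integers $m\ge1$, and pass to the fibre at $\xi/m$ with $m$ large. The curves of the new $\Theta_0$ are rational and specialise into the old one. They therefore cross a gluing region, and the claim follows.

\emph{Step 3: an anticanonical surface.} Through each singular point of $X_0$ take a general local member of $|-K|$. Its strict transform on $Z$ misses the curves $\Gamma$. Add $-K_Z\cdot\Gamma$ transversal discs at general points of each $\Gamma$. The resulting surface $S_0$ is a disjoint union of germs, each meeting $\Theta_0$ in one point. The pair $(X_0,S_0)$ is canonical, and $K+S_0$ is Cartier and numerically trivial on $\Theta_0$.

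All the flips and $\pi$ are therefore crepant for this pair. The transforms $S_i\subset X_i$ and $S_Y\subset Y$ are normal, with Du Val singularities. Each flipped curve is negative on its $S_i$, and $S_Y$ contains $C$ near $\Theta_Y$. Hence $\Theta_Y\subset S_Y$. By normality, each connected component of $\Theta_Y$ belongs to exactly one of the germs of $S_0$.

Fix the germ through $p=\frac1r(1,-1,b)$. In suitable coordinates it is $\{z=0\}$, a point of type $A_{r-1}$. Let $\widetilde S$ be its minimal resolution, with exceptional curves $\Gamma_1,\dots,\Gamma_{r-1}$. By crepancy, $\widetilde S$ also resolves the corresponding components of all $S_i$ and of $S_Y$.

Let $I$ index the curves $\Gamma_j$ which survive on $S_Y$, and put $\ell_j=L\cdot\Gamma_j$. A gap of length $k\ge2$ then corresponds to an $A_{k-1}$ point of $S_Y$. We call the gap special if $Y$ is not Gorenstein at this point.

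At such a point, of index $m$, the preimage of $S_Y$ in $\CC^3$ is a cyclic cover $\{xy=z^c\}$ of a singularity of type $A$, and $z$ is invariant. No weight of a terminal quotient singularity is zero, so $c=1$. Thus $(Y,S_Y)$ has the same local form as $(X_0,S_0)$, and the gap has length $m$.

On a common resolution $Z'$ consider the effective divisor $D=K_{Z'/Y}-K_{Z'/X_0}$. Its restriction to the strict transform of $S_0$ is the pullback of a divisor
\[
\widetilde C+\lambda,\qquad\lambda=\sum\lambda_j\Gamma_j,
\]
on $\widetilde S$, where $\widetilde C$ is the strict transform of $C$. This defines the chain. Let $P_i$ and $B$ be the pullbacks of $-K_{X_i}$ and $-K_Y$ to $\widetilde S$. Then $B-\widetilde C\equiv P_0+\lambda$ and $P_0\cdot\Gamma_j=0$. So $\lambda$ is affine on special gaps.

The crepant divisors of $(X_0,S_0)$ over $p$ are lc places of the toric pair $\{xyz=0\}$ on which $xy$ has order $1$. They are therefore the monomial valuations $F_{j,l}$ with weights
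\[
\tfrac1r(j,r-j,l),\qquad 0<j<r,\quad l>0,\quad l\equiv jb\pmod r,
\]
and $a(F_{j,l},X_0)=l/r$. For $l\gg0$, the valuation $F_{j,l}$ of a function not vanishing on $S_0$ is the order of its restriction along $\Gamma_j$. Hence
\begin{equation}\label{tower}
a(F_{j,l},Y)=l/r+\lambda_j\qquad\text{for }l\gg0.
\end{equation}
This is an integer unless $j$ is interior to a special gap. On the gap of a point $\frac1m(1,-1,b')$, comparison with the same description on $Y$ gives $y_i\equiv\pm b'/m$ modulo $1$. This proves (1).

\emph{Step 4: proof of (2) and (3).} Triple products containing $A$ can be computed on the anticanonical surface. The contribution of our component to $\alpha$ is thus $(P_n-P_0)\cdot L$. The exceptional divisor $P_n-P_0$ has coefficient $\lambda_j$ along $\Gamma_j$ for $j\in I$. This gives (2).

For (3) we compare Euler characteristics of sheaves which agree outside a compact set. Let $h_p$ and $\delta_p$ be the contributions of our component to $h$ and $\delta$. Near the curves contracted at any step we have $S_i\sim A$, and an exact sequence
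\[
0\to\OO\to\OO(A)\to\OO_{S_i}(A)\to0.
\]
Pushing it forward at each step gives
\[
\chi(\OO_{S_0}(A))-\chi(\mathcal I_{C/S_Y}(-K_Y))=h_p.
\]
Replacing $C$ by $\widetilde C$ lowers the second term by at most $\delta_p$. Let $\sigma_p$ be the sum of the numbers $b'(m-b')/m$ over the special gaps of the chain. Riemann--Roch on Du Val surfaces \cite[Theorem 9.1]{Reid} now yields
\[
2(h_p+\delta_p)\ \ge\ -\lambda^2-\frac{b(r-b)}r+\sigma_p\ =\ \sum_{i=1}^ry_i(y_i-1)+\sigma_p.
\]
The equality uses $-\lambda^2=\sum(\lambda_i-\lambda_{i-1})^2$ and $\sum y_i=b$. On a special gap, $\sum y_i(y_i-1)\ge-b'(m-b')/m$. Since also $-\lambda^2\ge0$, both claims of (3) follow.

\emph{Step 5: proof of (4).} The $F_{j,l}$ are also the crepant divisors of $(Y,S_Y)$ centred in our component of $\Theta_Y$. We list their discrepancies over $Y$ as arithmetic progressions of step $1$.
\begin{itemize}
\item Each curve $\Gamma_j$ with $j\in I$ gives one progression, starting at $1$.
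\item A quotient point of index $m$ gives progressions starting at $\frac1m,\dots,\frac{m-1}m$.
\item A smooth point of $Y$, where $S_Y$ is given by $f=xy-z^k=0$, gives progressions starting at $2,\dots,k$.
\end{itemize}
To verify the last item, note that $S_Y+\{z=0\}$ is log canonical. A crepant divisor over the point is an lc place of this pair on which $z$ has order $1$. The pair is crepant birational to the toric pair with coordinates $x,z,f$. So the divisor is monomial in these coordinates, with weights $(i,1,c)$, and its discrepancy over $Y$ is $c$. It is centred at the point exactly when $i\ge1$ and $\operatorname{ord}y=\min(c,k)-i\ge1$. There are $\min(c,k)-1$ choices of $i$, as claimed.

Count the divisors of discrepancy at most $T$, for large $T$, using this list and using \eqref{tower}. Averaging over $T$ in a unit interval shows that the sums of the initial terms agree:
\[
\sum\lambda_j+\frac{r-1}2=|I|+\sum_{\text{ordinary}}\Big(\frac{k(k+1)}2-1\Big)+\sum_{\text{special}}\frac{m-1}2 .
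\]
There are $|I|+1$ gaps, of total length $r$, so this is (4).

\emph{Step 6: proof of (5).} If $b=1$, the surfaces $z=cx$ cut out a moving curve on $F_{j,j}$. As $S_0$ is general, \eqref{tower} holds already for $l=j$. The blowup of the point of index $2$ is one of the $F_{j,l}$. Its discrepancy over $X_0$ is at most $\frac12$, so $l=j$. Hence $j/r+\lambda_j=\frac12$. This is not an integer, and $F_{j,j}$ is centred at the given point, so $j$ is the midpoint of its gap.
\end{proof}

\subsection{Estimates for chains}

Assume now that $Y$ has no Gorenstein singular point and that $\Delta\le8$. For a gap of length $k$, let $s$ be the sum of the values of $\lambda$ at its two ends. Number its values of $y$ as $y_1,\dots,y_k$, and put $\psi=\sum(k+1-2i)y_i$. Summation by parts gives $\sum(\lambda_{i-1}+\lambda_i)=ks+\psi$ over the gap. On special gaps $\psi=0$. So Proposition \ref{local}(4) reads
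\begin{equation}\label{identity}
\sum_{\text{ordinary}}(k^2-\psi)+e-1=\sum_{\text{all gaps}}ks.
\end{equation}
For an ordinary gap $G$ put
\[
\kappa=\Delta_G+k^2-k-\psi,\qquad\eta=(k-1)s-\kappa .
\]
For a chain put $a=\sum_{j\in I}\lambda_j$, so that $\sum s=2a$ and each $s\le a$. The \textbf{excess} of the chain is $x=\sum_{\text{ordinary}}(k-\Delta_G)$. By \eqref{identity},
\begin{equation}\label{excess}
x=1-e+2a+\sum_{\text{special}}(k-1)s+\sum_{\text{ordinary}}\eta .
\end{equation}

\begin{lemma}\label{gap}
An ordinary gap has $\eta\le0$ if $k=1$, and $\eta\le s-1$ if $k=2$. For $k\ge3$:
\begin{enumerate}
\item $\eta\le s-1$ if $\Delta_G=0$ and $s\le3$, or $\Delta_G\le1$ and $s\le2$, or $\Delta_G\le5$ and $s\le1$;
\item $\eta\le(1+\lfloor\Delta_G/2\rfloor)(s-1)$ if $\Delta_G\le4$ and $1\le s\le2$;
\item $\eta\le4s-2$ if $s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $k=1$ is clear. We have $\sum(y_i-\frac12)^2=2\Delta_G+k/4$, so Cauchy--Schwarz gives $\psi^2\le(2\Delta_G+k/4)(k^3-k)/3$. As $\psi$ is an integer, we obtain the following lower bounds for $\kappa$.
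\[
\begin{array}{c|ccccccccc}
\Delta_G&0&1&2&3&4&5&6&7&8\\\hline
k=2&1&1&1&2&2&3&3&4&5\\
k=3&4&3&2&2&2&2&2&3&3\\
k=4&8&6&4&4&3&3&2&2&2\\
k=5&13&10&8&6&5&4&3&3&2\\
k=6&20&16&13&11&9&7&6&5&3
\end{array}
\]
In each further row every entry increases by at least $3$. The claims are linear in $s$, and follow by checking the endpoints.
\end{proof}

\begin{lemma}\label{plain}
Consider a chain without special gaps, and let $\Delta'=\sum\Delta_G$ over its gaps.
\begin{enumerate}
\item If $I=\emptyset$, then $x\le0$, and $x\le-1$ when $r\ge3$.
\item We have $x\le4a$ if $\Delta'=0$ and $a\le3$, or $\Delta'\le3$ and $a\le2$.
\item We have $x\le\max(4a,6a-3)$ if $\Delta'\le4$ and $a\le2$.
\item We have $x\le\max(4a,6a-1)$ if $a\le1$.
\item We have $x\le6a-1$ if $r\ge3$ and $a<\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $x=1-\kappa$. If all gaps have length $1$, then $2a=r-1\ge1$ and $x\le1+2a\le4a$. Otherwise
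\[
1+2a+\sum_{k\ge2}(s-1)\le\max(3a,4a-1).
\]
In (2) and (3), Lemma \ref{gap} shows that $x$ exceeds the left side by at most $\lfloor\Delta'/2\rfloor\max(a-1,0)$. This gives both claims. In (4) there is no correction unless some gap has $k\ge3$ and $\Delta_G\ge6$. Such a gap is unique, it has $\eta\le4a-2$, and the others have $\eta\le0$.

In (5), the numbers $\lambda_j$ have distinct non-zero fractional parts in $\frac1r\ZZ$. Any $r-2$ of them sum to at least $\frac13$, so $|I|\le r-3$. Hence there is a gap of length at least $3$, or there are two of length $2$. Now apply Lemma \ref{gap} to \eqref{excess}.
\end{proof}

\begin{corollary}\label{extraction}
We have $\sigma(X)\le\sigma(Y)+\delta/4$. If $\delta\le3$, then either $\sigma(X)=\sigma(Y)$, or $\sigma(X)=\sigma(Y)+\frac12$ and $\delta\ge2$.
\end{corollary}

\begin{proof}
The chains attached to $X$ have $I=\emptyset$. By Lemma \ref{plain}(1), a basket point of index $r$ over $C$ accounts for at least $r$ in $\delta$, and for at least $r+1$ if $r\ge3$.
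\end{proof}

\section{Proof of the bounds}\label{bounds}

\subsection{Smooth threefolds}

\begin{proposition}\label{smooth}
If $Y$ is smooth, then $g\le19$.
\end{proposition}

\begin{proof}
Suppose that $g\ge20$. By Lemma \ref{basic}, $(-K_Y)^3>38$. So $Y$ is $\PP^3$, a quadric or the quintic del Pezzo threefold. The same lemma excludes the last case, since it would give $380<d^2\le19^2$. It also gives $13\le d\le15$ for $\PP^3$, and $16\le d\le17$ for the quadric. Thus Lemma \ref{moving} applies. By Lemma \ref{formulas} and \eqref{Hodge},
\[
\nu\in\{1,2,3\},\qquad\Delta\le N+10-4\nu,\qquad t\le h+1,\qquad u>2\sqrt v .
\]
If $\alpha\le2$ and $\Delta\le8$, Corollary \ref{extraction} gives
\begin{equation}\label{crude}
\sigma\le\delta/4+(h+1)\alpha-2h\le\delta/4+\alpha .
\end{equation}

\emph{The case $N\le1$.} Here $\nu\le2$. By \eqref{crude}, $\sigma\le(11-4\nu)/4+\nu<4$, a contradiction.

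\emph{The case $N=2$.} All $\ell_j$ are at least $1$, so the numbers $a$ of the chains sum to at most $\alpha=\nu-u$. Moreover $R\le\Delta+\sum x$ and $\Delta\le12-4\nu$. Apply Lemma \ref{plain}(2), (3) or (4), according as $\nu=3$, $2$ or $1$. In each case
\[
R\le\max(12-4u,\ 13-6u).
\]
For $v\ge\frac16,\frac1{12},\frac1{30},\frac1{42}$ this gives $R<9,10,11,12$ respectively. This contradicts Lemma \ref{baskets}.

\emph{The case $N\ge3$.} We have $v<\nu^2/4$, and curves of degree at most $2$ are rational. By Lemma \ref{moving} we get $\nu=3$, so $Y=\PP^3$ and $d=13$.

If $N=3$, then $\Delta\le1$, so $\sigma(X)=0$. Since $\sigma=v>0$, we have $n>0$. Lemma \ref{moving} then forces $v\ge2$, so $\alpha<1$. This contradicts \eqref{crude}.

If $N\ge4$, then $v=2N-6+\sigma<\frac94$ gives $N=4$ and $\sigma=0$. So $X_0$ is Gorenstein and $n=0$. Lemma \ref{formulas}(2) gives $p_a(C)=22$. But $C$ lies on no cubic, and Halphen's bound for such a curve of degree $13$ is $21$; see \cite{Harris}.
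\end{proof}

\subsection{The threefold $\PP(1,1,1,2)$}

\begin{proposition}\label{cone}
If $Y=\PP(1,1,1,2)$, then $g\le20$.
\end{proposition}

\begin{proof}
Suppose that $g\ge21$. Lemmas \ref{basic} and \ref{formulas} leave two possibilities:
\[
d=11,\ \ \nu=\tfrac32,\ \ \Delta\le N+1;\qquad\text{or}\qquad d=12,\ \ \nu=\tfrac12,\ \ \Delta\le N+6 .
\]
A curve of degree $\frac12$ passes through the singular point, so $t\le2h+1$. By \eqref{Hodge},
\begin{equation}\label{alpha}
\alpha<\nu-\sqrt{v(\tfrac52+\beta)} .
\end{equation}
In particular $v<1$. A curve of degree at most $\frac32$ is rational, as one sees by projecting to $\PP^2$. So $N\le2$ by Lemma \ref{moving}. Corollary \ref{extraction} gives $\sigma<\frac12+\delta/4+(2h+1)\nu-2h$. For $N\le1$ the right side is at most $4$. Hence $N=2$.

One chain contains a special gap; call it the \emph{main chain}. Let $s_0$ be the value of $s$ on that gap, and write $a=s_0+a'$ for this chain. By Proposition \ref{local}(2) it contributes at least $s_0/2+a'$ to $\alpha$, while any other chain contributes at least its number $a$. By \eqref{excess}, the excess of the main chain is
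\begin{equation}\label{mainchain}
x_0=3s_0+2a'+\sum\eta .
\end{equation}
Its ordinary gaps satisfy $s\le s_0+a'$ and $\sum s=s_0+2a'$. Finally, $R\le2+\Delta+\sum x$, summed over all chains.

\smallskip
\emph{The case $d=12$.} Here $v<\frac1{10}$, so $R\ge10$. By \eqref{alpha} and $v\ge\frac1{42}$ we have $\alpha<0.257$. In the main chain $s<0.514$, and only a gap with $\Delta_G\ge6$ can have $\eta>0$. So $x_0<3s_0+2a'+0.1$.

Suppose that another chain has $r\ge3$. Lemma \ref{plain}(1) and (5) give $R<9.1+6\alpha$, so $R=10$. Then $v\ge\frac1{12}$ and $\alpha<0.05$, which gives $R<10$, a contradiction.

Otherwise the basket is $(2,9_2)$ by Lemma \ref{baskets}. Then $\alpha<0.13$ and $R<10.1+6\alpha<11$, again a contradiction.

\smallskip
\emph{The case $d=11$.} Here $\Delta\le3$. We first show that $v<\frac1{12}$. Otherwise $\alpha<1.044$. We have
\[
2+v-\sigma(X)+2h=\gamma\le(2h+1)\alpha .
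\]
By Corollary \ref{extraction}, either $\sigma(X)=\frac12$, or $\sigma(X)=1$ and $h\le1$. The only possibility is $\sigma(X)=h=1$. Then $\alpha\ge\frac{37}{36}$ and $\beta\ge\alpha/3>\frac13$, which contradicts \eqref{alpha}.

So the basket is as in Lemma \ref{baskets}(3). We have $\alpha<1.212$, or $\alpha<1.257$ for $(2,3,7)$. By Lemma \ref{plain}(2), every chain other than the main one has $x\le4a$.

Suppose that $s_0\le1$. In the main chain $s\le\alpha+s_0/2<2$, and at most one gap has $\Delta_G\ge2$. If at most one gap has $s>1$, Lemma \ref{gap} gives $\sum\eta\le2a'$. If several do, it gives $\sum\eta\le(s_0+2a'-2)+1\le2a'$. Hence $x_0\le3s_0+4a'$, and
\[
R\le5+4\alpha+s_0\le6+4\alpha.
\]
This is less than $11$, or less than $12$ for $(2,3,7)$, a contradiction.

So $s_0>1$, and the main chain has $b=2$ by Proposition \ref{local}(5). If the basket is $(5_2,r)$, the other chain has $a<0.712$. Then $r\le3+4a<6$, which is false.

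There remains the basket $(2,9_2)$, with main chain of type $(9,2)$ and $\alpha<1.1274$. By Proposition \ref{local}(1), $9s_0$ is an odd integer, so $s_0\ge\frac{11}9$. Let $\Delta'=\sum\Delta_G$ over the main chain. The chain with $r=2$ either has $a\ge\frac12$ or accounts for at least $2$ in $\Delta$.

In the first case $s_0/2+a'<0.628$, so $s_0=\frac{11}9$ and $a'=0$.

In the second case $\Delta'\le1$. If $s_0\le\frac{13}9$, then every $s$ is less than $2$, and Lemma \ref{gap} gives $\sum\eta\le s_0+a'-1$. Now \eqref{mainchain} gives
\[
7\le4s_0+3a'\le3\alpha+\tfrac52s_0<7.
\]
So $s_0\ge\frac{15}9$ and $a'\in\{0,\frac19,\frac29\}$. If $a'\ne0$, exactly one $j\in I$ is not an end of the special gap, and it bounds the first or the last gap of the chain. From $\lambda_j+2j/9\in\ZZ$, that gap has length $4$ or $5$ if $a'=\frac19$, and length $1$ if $a'=\frac29$.

We test these possibilities against \eqref{identity}. For an integer $y$ we have $|y-\frac12|\le\frac12+y(y-1)/2$. Hence $\psi\le k^2/4+(k-1)\Delta_G$, and so, summing over ordinary gaps,
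\begin{equation}\label{last}
\tfrac34\sum k^2-\Delta'(\max k-1)\ \le\ 2s_0+\sum ks .
\end{equation}
The lengths of these gaps add up to $7$.
\begin{itemize}
\item Let $a'=0$. The lengths are $k$ and $7-k$, with $k=4,5,6,7$, and the right side is at most $(k+2)s_0$. If $s_0=\frac{11}9$ and $\Delta'\le3$, the left side is at least $9.75$, $9.75$, $12.75$, $18.75$ respectively. If $\Delta'\le1$, then $s_0\le\frac{19}9$, and the left side is at least $15.75$, $17.75$, $22.75$, $30.75$.
\item Let $a'=\frac19$. Then $s_0\le\frac{17}9$. The right side is at most $5s_0+\frac79<11$, and the left side is at least $12.75$.
\item Let $a'=\frac29$. Then $s_0=\frac{15}9$, and the lengths are $1$, $k$ and $6-k$, with $k=3,4,5,6$. The right side is at most $(32+17k)/9$, and the left side is at least $12.25$, $12.75$, $16.25$, $22.75$.
\end{itemize}
In every case \eqref{last} fails.
\end{proof}

\subsection{Conclusion}

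\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Part (2) is Proposition \ref{smooth}. Suppose that $g\ge21$. By Lemma \ref{basic}, $Y$ appears in Proposition \ref{list}, and
\[
\sqrt{40qL^3}<d<q^2L^3 .
\]
A terminal point whose basket has one element is a cyclic quotient, and $C$ avoids such points. So $d$ is an integer, except on $Y_4\subset\PP(1,1,2,2,3)$, where $2d$ is an integer. This excludes the last three rows of the table. Propositions \ref{smooth} and \ref{cone} exclude the first three. Four cases are left.

\emph{$\PP(1,1,2,3)$ with $d=7$.} On the normalisation of $C$, the divisor $6L$ has degree $42$. By Riemann--Roch and Clifford's theorem it has at most $22$ sections. Since $h^0(Y,6L)=23$, this contradicts Lemma \ref{moving}(1).

\emph{$\PP(1,1,2,3)$ with $d=8$, and $\PP(1,2,3,5)$ with $d=4$.} Here $\nu=\frac16$ and $\nu=\frac1{30}$ respectively, and \eqref{Hodge} gives $v<\frac1{42}$. So $N\le1$, and $\Delta\le6$ or $\Delta\le1$ respectively. Every curve on $Y$ has degree at least $\nu$, so $\gamma\le t\alpha<h+1$. By Corollary \ref{extraction},
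\[
\sigma<\sigma(Y)+\delta/4+1<4,
\]
as $\sigma(Y)$ equals $\frac76$ and $\frac{71}{30}$ respectively. This contradicts $N\le1$.

\emph{$Y_6$ with $d=7$.} Here $\nu=\frac15$, so $v<\frac1{30}$ and $N\le2$. Lemma \ref{formulas}(2) gives $\Delta\le N-2$. Thus $N=2$, $\Delta=0$, and the basket of $X_0$ is $(2,3,7)$. But $Y$ has a point $5_2$. By Proposition \ref{local}(3), some basket point of $X_0$ has $b(r-b)/r\ge\frac65$, a contradiction.
\end{proof}

\section{Existence of a link of genus 19}\label{example}

We use the symbolic blowup of a triple point, which also appears in \cite{PR,Ducat}.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $p\in\PP^3$ be the point $x_0=x_1=x_2=0$, and let $c_0,c_1,c_2$ be general cubic forms vanishing at $p$. Define $C$ by
\[
\operatorname{rank}\begin{pmatrix}x_0&x_1&x_2\\c_0&c_1&c_2\end{pmatrix}\le1 .
\]
Let $P\to\PP^3$ be the blowup of $p$, with exceptional plane $F$ and hyperplane class $H$. Put $H'=H-F$, and let $\mathcal Q=\OO^3/\OO(-H')$ be the quotient defined by $(x_0,x_1,x_2)$. The $c_i$ give a general section in a space of sections generating the ample bundle $\mathcal Q(3H-F)$. Its zero locus $\widetilde C$ is therefore smooth and connected. Computing Chern classes gives
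\[
[\widetilde C]=4H^2+6HH'+3H'^2,\qquad K_{\widetilde C}=(2H+H')|_{\widetilde C}.
\]
Since $H^3=H^2H'=HH'^2=1$ and $H'^3=0$, we find $H\cdot\widetilde C=13$ and $H'\cdot\widetilde C=10$. So $g=19$. On $F$ our bundle is the tangent bundle, so $\widetilde C$ meets $F$ transversally in three non-collinear points. Thus $C$ has degree $13$, and its only singularity is a triple point at $p$.

Let $V\to P$ be the blowup of $\widetilde C$. The three minors generate $-K_V$ and define a morphism $V\to\PP^2$. Its fibre over $y$ lies above the plane cubic $\sum y_ix_i=\sum y_ic_i=0$. Among plane cubics through $p$, those which are reducible or singular at $p$ have codimension $2$. So all but finitely many fibres are irreducible curves meeting the strict transform of $F$, and no fibre is a surface.

The three lines in $F$ joining the points of $\widetilde C\cap F$ become disjoint $(-1,-1)$-curves on $V$. They span an extremal ray over $\PP^3$. After flopping them, the strict transform of $F$ is a plane $F^+$ with normal bundle $\OO(-2)$. Contracting $F^+$ gives a $\QQ$-factorial terminal threefold $X$ of Picard rank $2$, with one point $\frac12(1,1,1)$. The morphism $X\to\PP^3$ is a divisorial contraction onto $C$.

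The pullback of $-K_X$ is the sum of $\frac12F^+$ and the pullback of a line in $\PP^2$. It is trivial on $F^+$, and hence nef, and its cube is $\frac12$. Any other curve on which it vanishes is a fibre component disjoint from $F^+$, and there are only finitely many of these. So $X$ is weak Fano and its anticanonical morphism contracts no divisor. The $2$-ray game on $X$ therefore consists of at most one flop followed by $K$-negative steps. It preserves terminal singularities, and gives a Sarkisov link with centre $C$.
\end{proof}

\end{document}
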